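# Every regular countably compact space is maximally resolvable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipin proved that a regular space $X$ with $|X|=\Delta(X)=\kappa$ is maximally resolvable if every subset of cardinality $\operatorname{cf}\kappa$ has a complete accumulation point. We prove in ZFC that complete accumulation points of countably infinite sets suffice, whatever $\kappa$ is. Consequently every regular countably compact space is maximally resolvable. Under GCH, we show that $\operatorname{cf}\kappa$ in Lipin's theorem can be replaced by any infinite regular $\lambda\le\operatorname{cf}\kappa$. All results hold for $\pi$-regular spaces.

## 1. Introduction

A space $X$ is *$\kappa$-resolvable* if it has $\kappa$ pairwise disjoint dense subsets. It is *maximally resolvable* if it is $\Delta(X)$-resolvable, where $\Delta(X)$ is the least cardinality of a nonempty open set. It is *$\pi$-regular* if every nonempty open set contains the closure of a nonempty open set. It is *$\lambda$-compact* if every subset of cardinality $\lambda$ has a complete accumulation point. Thus $\omega$-compactness is countable compactness: every sequence has a cluster point.

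Compact Hausdorff spaces are maximally resolvable (Hewitt [5], Ceder [1]). Whether the same holds for regular countably compact spaces is a long-standing problem. It is called "completely open" in [7] and is recorded as open in [8]. The best previous results are the following.

* Crowded regular $T_1$ countably compact spaces are $\omega$-resolvable (Comfort and García-Ferreira [2]), and even $\omega_1$-resolvable (Pytkeev [12]). Juhász, Soukup and Szentmiklóssy extended this to Hausdorff $\pi$-regular spaces and asked whether $\omega_1$ can at least be replaced by $\mathfrak c$ in ZFC; see the introduction of [7].
* These spaces are $\mathfrak c$-resolvable if their cellularity is below $\mathfrak c^{+\omega}$. The cellularity bound can be dropped if $\nu^\omega=\nu^+$ and $\square_\nu$ hold for all singular $\nu$ of countable cofinality [7].
* **Lipin's theorem** [8, Theorem 4.6 and the remark after it]. *If $X$ is $\pi$-regular, $|X|=\Delta(X)=\kappa\ge\omega$, and $X$ is $\operatorname{cf}\kappa$-compact, then $X$ is maximally resolvable.* This settles the problem when $|X|=\Delta(X)$ has countable cofinality.

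We solve the problem in full.

**Theorem A (ZFC).** *Every $\pi$-regular countably compact space is maximally resolvable.*

Theorem A removes both cardinality hypotheses from [8, Corollary 5.1], and it shows that "$\operatorname{cf}\kappa$-compact" in Lipin's theorem can be weakened to "$\operatorname{cf}\kappa$-compact or $\omega$-compact". A crowded Hausdorff $\pi$-regular countably compact space has $\Delta(X)\ge\mathfrak c$ (see [7]), so the question on $\mathfrak c$-resolvability is also answered.

**Corollary.** *Every crowded Hausdorff $\pi$-regular countably compact space is $\mathfrak c$-resolvable.*

In Theorem A, $\pi$-regularity cannot be replaced by the Hausdorff property (Malykhin [10]). Countable compactness cannot be replaced in ZFC by pseudocompactness, even for Tychonoff spaces (Lipin [9]).

Under GCH we also cover all regular cardinals between $\omega$ and $\operatorname{cf}\kappa$.

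**Theorem B (GCH).** *Let $X$ be $\pi$-regular with $|X|=\Delta(X)=\kappa\ge\omega$. If $X$ is $\lambda$-compact for some infinite regular $\lambda\le\operatorname{cf}\kappa$, then $X$ is maximally resolvable.*

We do not settle the remaining Lindelöf case of [8], where $|X|=\Delta(X)$ is singular of countable cofinality.

The main idea is that regularity lets us steer a cluster point away from countably many prescribed nowhere dense sets. The place where that point first enters a chain of nowhere dense sets can then be put in any prescribed stationary set of ordinals of countable cofinality. For regular $\kappa$ this gives a short proof (Section 3). For singular $\kappa$ we handle many chains at once (Section 4) and find suitable chains by a descent argument (Sections 5 and 6). Section 7 completes the proof of Theorem A, and Section 8 proves Theorem B.

Some ingredients are borrowed. Lemma 2.2 is a variant of the trace arguments of Pavlov [11] and of [6, §1]. Step 1 of Proposition 3.1 is an argument from [6, §2], and Lemma 5.2 is modelled on it. Lemma 4.1 uses the usual rank analysis of open games and the Banach–Mazur–Oxtoby argument for meagreness.

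## 2. Preliminaries

No separation axioms are assumed. **The letters $U,V,W$, with or without decorations, always denote nonempty open sets.** A set $B$ is *dense in* an open set $G$ if $G\subseteq\overline B$. It is *somewhere dense* if it is dense in some $W$. For an ordinal-valued function $s$ we write $\{s\le\alpha\}$ for $\{x\in\operatorname{dom}s:s(x)\le\alpha\}$, and similarly $\{s>\alpha\}$. Put
$$\operatorname{cl}_\lambda B=\bigcup\{\overline{B'}:B'\subseteq B,\ |B'|\le\lambda\}.$$

We use three standard facts.

* **(E)** (El'kin [3]) A space is $\theta$-resolvable if every nonempty open set contains a nonempty $\theta$-resolvable subspace.
* **(S)** (Solovay; see [4, Chapter 8]) If $\lambda<\mu$ are infinite regular cardinals, there is $c:\mu\to\mu$ such that $\{\delta<\mu:\operatorname{cf}\delta=\lambda,\ c(\delta)=i\}$ is stationary for every $i<\mu$.
* **(D)** (Disjoint refinement) Let $\mu$ be infinite. Given at most $\mu$ sets, each of size at least $\mu$, their union can be coloured with $\mu$ colours so that each of the sets receives every colour.

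Call a nonempty space **$\kappa$-bad** if it is $\pi$-regular, all its nonempty open sets have cardinality $\kappa$, and it has no nonempty $\kappa$-resolvable subspace. In a $\kappa$-bad space, **small** means of cardinality less than $\kappa$.

Regular closed subspaces and dense subspaces inherit $\pi$-regularity. Hence, if $X$ is $\kappa$-bad, so is every $\overline V$, and so is every subspace that meets each $V$ in $\kappa$ points. Note also that a subset of $\overline V$ is nowhere dense in $\overline V$ if and only if it is nowhere dense in $X$.

**Lemma 2.1.** *If $X$ is $\pi$-regular and not maximally resolvable, then it has a closed $\kappa$-bad subspace for some $\kappa$ with $\Delta(X)\le\kappa\le|X|$.*

*Proof.* By (E), some $U$ has no nonempty $\Delta(X)$-resolvable subspace. Choose such a $U$ of least cardinality $\kappa$, and choose $V$ with $\overline V\subseteq U$. Then $\overline V$ is $\kappa$-bad. ∎

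To prove Theorem A, we must therefore show that no $\kappa$-bad space is countably compact.

**Lemma 2.2.** *Let $X$ be $\kappa$-bad and $\omega\le\lambda<\kappa$. Let $A\subseteq X$, and let $s:A\to\kappa$ be such that $\{s\le\alpha\}$ is small for all $\alpha<\kappa$. Then for every $V$ there are $W\subseteq V$ and small sets $R_\alpha$ $(\alpha<\kappa)$ with*
$$W\cap\{s\le\alpha\}\cap\operatorname{cl}_\lambda(X\setminus R_\alpha)=\emptyset\qquad\text{for all }\alpha<\kappa .$$

*Proof.* Define disjoint sets $D_\xi$ $(\xi<\kappa)$ recursively. Let $Q_\xi=\bigcup_{\eta<\xi}D_\eta$. For each $x\in\{s\le\xi\}\cap\operatorname{cl}_\lambda(X\setminus Q_\xi)$, choose a subset of $X\setminus Q_\xi$ of size at most $\lambda$ with $x$ in its closure. Let $D_\xi$ be the union of the chosen sets. Then
$$|Q_\xi|\le|\xi|\cdot|\{s\le\xi\}|\cdot\lambda<\kappa .$$

Suppose the lemma fails for $V$. Then for each $W\subseteq V$ there is $\alpha$ such that $W$ meets $\{s\le\alpha\}\cap\operatorname{cl}_\lambda(X\setminus R)$ for every small $R$. So $W$ meets $D_\xi$ for all $\xi\ge\alpha$. Partition $\kappa$ into $\kappa$ unbounded sets $I_i$. The sets $\bigcup_{\xi\in I_i}D_\xi$ are disjoint and dense in $V$, so $V$ is $\kappa$-resolvable, a contradiction. ∎

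The next lemma is essentially contained in [8]. We include the short proof.

**Lemma 2.3.** *If $X$ is $\kappa$-bad and countably compact, then $\kappa$ is infinite and $\operatorname{cf}\kappa>\omega$.*

*Proof.* Suppose $\kappa\le\omega$. A $\pi$-regular countably compact space is Baire, so some singleton $\{x\}$ is dense in some $W$. Every $V\subseteq W$ contains a set $\overline{V'}$. Necessarily $x\in V'$, so $V\supseteq\overline{\{x\}}\supseteq W$. Thus $W$ is indiscrete, hence $\kappa$-resolvable, a contradiction.

Suppose $\kappa>\omega$ and $(\alpha_n)_{n<\omega}$ is cofinal in $\kappa$. Apply Lemma 2.2 with $\lambda=\omega$ to a bijection $s:X\to\kappa$. Choose $\overline{W'}\subseteq W$ and $y_n\in W'\setminus\bigcup_{j\le n}R_{\alpha_j}$. A cluster point $x$ of $(y_n)$ lies in $W$ and in every $\operatorname{cl}_\omega(X\setminus R_{\alpha_j})$. So $s(x)>\alpha_j$ for all $j$, which is impossible. ∎

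## 3. The regular case

**Proposition 3.1.** *If $\kappa$ is regular and uncountable, no $\kappa$-bad space is countably compact.*

*Proof.* Suppose $X$ is $\kappa$-bad and countably compact.

*Step 1. There are $U$ and a small $R$ such that every small subset of $U\setminus R$ is nowhere dense.*

Suppose not. Then some $V$ has a small dense subset, so every disjoint family of open subsets of $V$ is small. Given a small $R$, take a maximal disjoint family of sets $W\subseteq V$, each having a small dense subset that misses $R$. By assumption its union is dense in $V$. Since $\kappa$ is regular, $V$ has a small dense subset missing $R$. Recursion now gives $\kappa$ disjoint dense subsets of $V$, a contradiction.

*Step 2. $U$ is $\kappa$-resolvable.*

The set $U\setminus R=\{y_\beta:\beta<\kappa\}$ is dense in $U$, and each $K_\alpha=\overline{\{y_\beta:\beta<\alpha\}}$ is nowhere dense. For $x\in\bigcup_{\alpha<\kappa}K_\alpha$ let $\rho(x)=\min\{\alpha:x\in K_\alpha\}$. Take $c:\kappa\to\kappa$ from (S), for cofinality $\omega$, and give $x$ the colour $c(\rho(x))$.

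Fix $V\subseteq U$ and $i<\kappa$. For $t\in\kappa^{<\omega}$ choose $V_t$ and $\beta(t)<\kappa$ such that
$$V_\emptyset=V,\qquad \overline{V_{t^\frown\alpha}}\subseteq V_t\setminus K_\alpha,\qquad y_{\beta(t)}\in V_t .$$
Club many $\delta<\kappa$ satisfy $\beta(t)<\delta$ for all $t\in\delta^{<\omega}$. Choose such a $\delta$ with $\operatorname{cf}\delta=\omega$ and $c(\delta)=i$. Let $(\alpha_n)$ be increasing and cofinal in $\delta$, and put $t_n=(\alpha_0,\dots,\alpha_{n-1})$.

A cluster point $x$ of $(y_{\beta(t_n)})$ lies in $K_\delta$ and in every $\overline{V_{t_n}}$. Hence $x\in V$, and $x\notin K_{\alpha_n}$ for all $n$. So $\rho(x)=\delta$, and $x$ has colour $i$. Thus every colour is dense in $U$, a contradiction. ∎

## 4. A colouring lemma

We need a version of Step 2 for many chains at once. The difficulty is that a cluster point built for one chain may also belong to another.

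**Lemma 4.1.** *Let $X$ be $\pi$-regular and countably compact, and let $\mathfrak a$ be a set of uncountable regular cardinals. For $\lambda\in\mathfrak a$ let $Y_\lambda\subseteq X$ have size at most $\lambda$, and put $Y=\bigcup_\lambda Y_\lambda$. Assume that $\bigcup_\lambda B_\lambda$ is nowhere dense whenever $B_\lambda\in[Y_\lambda]^{<\lambda}$ for all $\lambda\in\mathfrak a$.*

*Then there is an ordinal-valued function $c$ on $X$ with the following property. If $V\cap Y$ is not meagre in $X$, then there is $\lambda\in\mathfrak a$ such that $V\cap Y_\lambda\ne\emptyset$ and $c$ takes every value $i<\lambda$ on $V$.*

*Proof.* Write $Y_\lambda$ as an increasing union of sets $Y_{\lambda,\alpha}$ $(\alpha<\lambda)$ of size less than $\lambda$, and let $K_{\lambda,\alpha}=\overline{Y_{\lambda,\alpha}}$. Take $c_\lambda:\lambda\to\lambda$ from (S), for cofinality $\omega$. If $(\lambda,\alpha)$ is the lexicographically least pair with $x\in K_{\lambda,\alpha}$, put $c(x)=c_\lambda(\alpha)$. If there is no such pair, put $c(x)=0$.

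By recursion on $\lambda\in\mathfrak a$ we define ordinals $h_\lambda(W)<\lambda$ for all $W$. Suppose $h_\mu$ is defined for all $\mu\in\mathfrak a\cap\lambda$. For $\alpha<\lambda$, call $W'$ a *$(\lambda,\alpha)$-successor* of $W$ if
$$\overline{W'}\subseteq W,\qquad W'\cap K_{\lambda,\alpha}=\emptyset,\qquad W'\cap K_{\mu,h_\mu(W)}=\emptyset\ \text{ for all }\mu\in\mathfrak a\cap\lambda .$$

Let $\mathcal D^0_\lambda=\{W:W\cap Y_\lambda=\emptyset\}$. For an ordinal $\xi>0$, put $W\in\mathcal D^\xi_\lambda$ if there is $\alpha<\lambda$ such that all $(\lambda,\alpha)$-successors of $W$ belong to $\bigcup_{\eta<\xi}\mathcal D^\eta_\lambda$. Call $W$ *$\lambda$-dead* if it belongs to some $\mathcal D_\lambda^\xi$, and call the least such $\xi$ its rank. If $W$ is $\lambda$-dead of rank $\xi>0$, let $h_\lambda(W)$ be an $\alpha$ witnessing $W\in\mathcal D^\xi_\lambda$. In all other cases let $h_\lambda(W)=0$. This completes the recursion.

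The definitions have three consequences.

1. If $W_0$ is $\lambda$-dead and each $W_{n+1}$ is a $(\lambda,h_\lambda(W_n))$-successor of $W_n$, then some $W_n$ misses $\overline{Y_\lambda}$. Indeed, the ranks decrease until they reach $0$.
2. If $W$ is not $\lambda$-dead, then $W$ meets $Y_\lambda$, and for every $\alpha<\lambda$ it has a $(\lambda,\alpha)$-successor that is not $\lambda$-dead.
3. If $\mu\in\mathfrak a\cap\lambda$, every $(\lambda,\alpha)$-successor of $W$ is a $(\mu,h_\mu(W))$-successor of $W$.

*Suppose first that $V$ is $\lambda$-dead for every $\lambda\in\mathfrak a$.* We show that $V\cap Y$ is meagre. By hypothesis, each set
$$N(W)=\overline{\bigcup\nolimits_{\lambda\in\mathfrak a}Y_{\lambda,h_\lambda(W)}}$$
is nowhere dense. Put $\mathcal W_0=\{V\}$. For each $W\in\mathcal W_n$ choose a maximal disjoint family of sets $W'$ with $\overline{W'}\subseteq W\setminus N(W)$, and let $\mathcal W_{n+1}$ be the union of these families.

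Each $\mathcal W_n$ is disjoint, and $G_n=\bigcup\mathcal W_n$ is open and dense in $V$. A point $x\in\bigcap_nG_n$ determines a decreasing sequence of sets $W_n\in\mathcal W_n$ containing it. Statement (1) applies to this sequence for every $\lambda$, so $x\notin Y$. Hence $V\cap Y$ is contained in the meagre set $\bigcup_n(V\setminus G_n)$.

*Now suppose that $V\cap Y$ is not meagre.* Let $\lambda\in\mathfrak a$ be least such that $V$ is not $\lambda$-dead. Then $V\cap Y_\lambda\neq\emptyset$. By (2), we can choose sets $V_t$ $(t\in\lambda^{<\omega})$, none of them $\lambda$-dead, such that $V_\emptyset=V$ and $V_{t^\frown\alpha}$ is a $(\lambda,\alpha)$-successor of $V_t$. Choose $\beta(t)<\lambda$ and $y_t\in V_t\cap Y_{\lambda,\beta(t)}$.

Given $i<\lambda$, choose $\delta<\lambda$ with $\operatorname{cf}\delta=\omega$, $c_\lambda(\delta)=i$, and $\beta(t)<\delta$ for all $t\in\delta^{<\omega}$. Let $(\alpha_n)$ be increasing and cofinal in $\delta$, put $t_n=(\alpha_0,\dots,\alpha_{n-1})$, and let $x$ be a cluster point of $(y_{t_n})$. Then
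$$x\in\bigcap_nV_{t_n}\qquad\text{and}\qquad x\in K_{\lambda,\delta}\setminus\bigcup_{\alpha<\delta}K_{\lambda,\alpha}.$$
For $\mu\in\mathfrak a\cap\lambda$ the set $V$ is $\mu$-dead, so (3) and (1) give $x\notin\overline{Y_\mu}$. Therefore $c(x)=c_\lambda(\delta)=i$. ∎

## 5. Gradings

**In Sections 5–7, $X$ is a countably compact $\kappa$-bad space and $\omega<\sigma=\operatorname{cf}\kappa<\kappa$.** Fix an increasing sequence $(\kappa_\alpha)_{\alpha<\sigma}$ of regular cardinals greater than $\sigma$, cofinal in $\kappa$.

Call a set $\mathfrak a\subseteq[\sigma,\kappa)$ of regular cardinals *sparse* if $\sigma\in\mathfrak a$ and there is $p:\mathfrak a\setminus\{\sigma\}\to\mathfrak a$ such that
$$p(\lambda)<\lambda\ \text{ for all }\lambda\in\mathfrak a\setminus\{\sigma\},\qquad |p^{-1}(\mu)|\le\mu\ \text{ for all }\mu\in\mathfrak a .$$

A *grading* of a possibly empty set $A\subseteq X$ is a map $s:A\to\mathfrak a$, with $\mathfrak a$ sparse, such that $|s^{-1}(\lambda)|\le\lambda$ for all $\lambda\in\mathfrak a$. The sets $\{s\le\alpha\}$, $\alpha<\kappa$, are then small. The whole space $X$ has a grading with $\mathfrak a=\{\sigma\}\cup\{\kappa_\alpha:\alpha<\sigma\}$ and $p$ constantly $\sigma$.

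Given a grading $s$ of $A$, call $T\subseteq A$ *thin* if $|T\cap s^{-1}(\lambda)|<\lambda$ for all $\lambda\in\mathfrak a$.

**Lemma 5.1.** *If $T$ is thin for $s$ and $T\subseteq\{s>\sigma\}$, then $T$ has a grading $s'$ with $s'(x)<s(x)$ for all $x\in T$.*

*Proof.* For $\lambda\in\mathfrak a\setminus\{\sigma\}$ put
$$T_\lambda=T\cap s^{-1}(\lambda),\qquad t_\lambda=\max\{|T_\lambda|,p(\lambda)\},\qquad r_\lambda=\max\{\operatorname{cf}t_\lambda,p(\lambda)\}.$$
Then $r_\lambda$ is regular and $p(\lambda)\le r_\lambda\le t_\lambda<\lambda$.

If $t_\lambda$ is regular, then $r_\lambda=t_\lambda$, and we let $\mathfrak b_\lambda=\{r_\lambda\}$. If $t_\lambda$ is singular, then $r_\lambda<t_\lambda$. In that case let $\mathfrak b_\lambda$ consist of $r_\lambda$ together with a set of $\operatorname{cf}t_\lambda$ regular cardinals in $(r_\lambda,t_\lambda)$ that is cofinal in $t_\lambda$. In both cases
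$$\mathfrak b_\lambda\subseteq[p(\lambda),\lambda),\qquad|\mathfrak b_\lambda|\le r_\lambda=\min\mathfrak b_\lambda,\qquad\sum_{\mu\in\mathfrak b_\lambda}\mu=t_\lambda\ge|T_\lambda| .$$
So we can define $s'$ on $T_\lambda$, with values in $\mathfrak b_\lambda$, so that each value $\mu$ is taken at most $\mu$ times on $T_\lambda$. Then $s'<s$ on $T$. Put $\mathfrak a'=\mathfrak a\cup\bigcup_\lambda\mathfrak b_\lambda$.

For $\mu\in\mathfrak a'$, the set $I_\mu=\{\lambda:p(\lambda)\le\mu\}$ has size at most $\mu$. The value $\mu$ occurs on $T_\lambda$ only if $\lambda\in I_\mu$. Hence $|(s')^{-1}(\mu)|\le\mu$.

It remains to show that $\mathfrak a'$ is sparse. We extend $p$ to a map $p'$. For each $\nu\in\mathfrak a'\setminus\mathfrak a$ choose $\lambda$ with $\nu\in\mathfrak b_\lambda$. Put $p'(\nu)=r_\lambda$ if $\nu>r_\lambda$, and $p'(\nu)=p(\lambda)$ if $\nu=r_\lambda$. Then $p'(\nu)<\nu$; in the second case this holds because $\nu\notin\mathfrak a$. New preimages of $\mu$ arise only from indices $\lambda\in I_\mu$, and each such index contributes at most $\mu$ of them. Thus $|(p')^{-1}(\mu)|\le\mu$. ∎

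**Lemma 5.2.** *Let $s$ be a grading of $A\subseteq X$. For every $V$ there are $W\subseteq V$, a thin set $T$ and a cardinal $\chi<\kappa$ such that every thin subset of $(W\cap\{s>\chi\})\setminus T$ is nowhere dense.*

*Proof.* For $\xi<\kappa$ let $\xi^*$ be the least $\kappa_\alpha$ greater than $\xi$. We first note:

$(*)$ If the sets $B_\xi$ $(\xi<\kappa)$ are thin, so is $\bigcup_\xi\big(B_\xi\cap\{s>\xi^*\}\big)$.

Indeed, this union misses $s^{-1}(\sigma)$. For regular $\lambda>\sigma$, every $\xi$ with $\xi^*<\lambda$ lies below $\sup\{\kappa_\alpha:\kappa_\alpha<\lambda\}<\lambda$. So fewer than $\lambda$ of the sets contribute to $s^{-1}(\lambda)$.

Suppose the lemma fails for $V$. It then fails for every smaller open set. Shrinking $V$, we may assume that one of the following holds:

(a) $V$ has a small dense subset $D$;

(b) every small subset of $V$ is nowhere dense.

We claim that for every thin $T$ and every $\chi<\kappa$, some thin $B\subseteq\{s>\chi\}\setminus T$ is dense in $V$. In case (a) we may assume $\chi\ge|D|$. Take a maximal disjoint family $\{W_\zeta:\zeta<\nu\}$ of open subsets of $V$ such that each $W_\zeta$ has a thin dense subset $B_\zeta\subseteq\{s>\chi\}\setminus T$. Here $\nu\le\kappa$ is the cardinality of the family. Since the lemma fails, $\bigcup_\zeta W_\zeta$ is dense in $V$.

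In case (a), $\nu\le\chi$, so $B=\bigcup_\zeta B_\zeta$ is thin and dense in $V$. In case (b), each $B_\zeta\cap\{s\le\zeta^*\}$ is small, hence nowhere dense. So $B=\bigcup_\zeta(B_\zeta\cap\{s>\zeta^*\})$ is dense in $V$, and it is thin by $(*)$. This proves the claim.

Now choose recursively thin sets $E_\xi\subseteq\{s>\xi^*\}\setminus\bigcup_{\eta<\xi}E_\eta$ for $\xi<\kappa$, each dense in $V$. The claim applies at every stage, because $\bigcup_{\eta<\xi}E_\eta$ is thin by $(*)$. So $V$ is $\kappa$-resolvable, a contradiction. ∎

## 6. The descent argument

**Proposition 6.1.** *Let $m:X\to\kappa$ be such that $\{m\le\alpha\}$ is closed for every $\alpha<\kappa$. Then there are $U$ and pairwise disjoint sets $C_i$ $(i<\kappa)$ such that each $C_i$ is dense in the (possibly empty) open set $U\cap\{m>i\}$.*

*Proof.* Suppose not. For $k<\omega$ we construct open sets $V_k$, sets $A_k\subseteq X$, and gradings $s_k$ of $A_k$. Start with $V_0=A_0=X$ and any grading $s_0$.

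Given $V_k,A_k,s_k$, apply Lemma 2.2 and then Lemma 5.2. We obtain $W_k\subseteq V_k$, small sets $R_{k,\alpha}$, an $s_k$-thin set $T_k$, and a cardinal $\chi_k$ with $\sigma\le\chi_k<\kappa$, such that:

(i) $W_k\cap\{s_k\le\alpha\}\cap\operatorname{cl}_\omega(X\setminus R_{k,\alpha})=\emptyset$ for all $\alpha<\kappa$;

(ii) every $s_k$-thin subset of $(W_k\cap\{s_k>\chi_k\})\setminus T_k$ is nowhere dense.

Put
$$Y^k=\{x\in(W_k\cap A_k)\setminus T_k:\ s_k(x)>\chi_k\ \text{ and }\ s_k(x)\ge m(x)\}.$$
By (ii), Lemma 4.1 applies to the sets $Y^k_\lambda=Y^k\cap s_k^{-1}(\lambda)$. Let $c$ be the resulting function.

By assumption, $W_k$ and the sets $c^{-1}(i)$ do not satisfy the conclusion of the proposition. So there are $i<\kappa$ and $W'_k\subseteq W_k\cap\{m>i\}$ such that $c$ omits the value $i$ on $W_k'$. If $y\in W'_k\cap Y^k_\lambda$, then $\lambda=s_k(y)\ge m(y)>i$. Lemma 4.1 therefore shows that $W'_k\cap Y^k$ is meagre. Cover this set by closed nowhere dense sets $N_{k,j}$ $(j<\omega)$, and choose $V_{k+1}$ with
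$$\overline{V_{k+1}}\subseteq W'_k\setminus\bigcup_{l,j\le k}N_{l,j}.$$
Let $A_{k+1}=T_k\cap\{s_k>\sigma\}$. By Lemma 5.1, choose a grading $s_{k+1}$ of $A_{k+1}$ with $s_{k+1}<s_k$ on $A_{k+1}$. This completes the construction.

Put $\alpha_0=\sup_k\chi_k$, which is less than $\kappa$ because $\sigma>\omega$. Recursively choose
$$y_k\in V_{k+1}\setminus\bigcup_{l,j\le k}R_{l,\alpha_j},\qquad\alpha_{k+1}=\max\{\alpha_k,m(y_k)\}.$$
Let $\delta=\sup_k\alpha_k<\kappa$, and let $x$ be a cluster point of $(y_k)$. Since $\{m\le\delta\}$ is closed, $m(x)\le\delta$. Since $x$ lies in every $\overline{V_{k+1}}$, it lies in every $W'_k$ and in no $N_{k,j}$. Hence $x\notin Y^k$ for all $k$.

We show by induction that $x\in A_k$ for all $k$. This is clear for $k=0$. Suppose $x\in A_k$. For each $j$, a tail of the sequence $(y_n)$ avoids $R_{k,\alpha_j}$, so (i) gives $s_k(x)>\alpha_j$. Therefore
$$s_k(x)>\chi_k\ge\sigma\qquad\text{and}\qquad s_k(x)\ge\delta\ge m(x).$$
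As $x\in W_k\setminus Y^k$, it follows that $x\in T_k$. So $x\in A_{k+1}$.

Thus $s_0(x)>s_1(x)>s_2(x)>\cdots$, which is impossible. ∎

## 7. Proof of Theorem A

By Lemmas 2.1 and 2.3 and Proposition 3.1, it remains to derive a contradiction from the assumptions made at the start of Section 5. There are two cases.

### Case I. Some somewhere dense set $Y$ has only nowhere dense small subsets.

We may assume that $Y$ is a dense subset of some $W$. For each $V\subseteq W$ the set $Y\cap V$ is somewhere dense, so it has size $\kappa$. Enumerate $Y=\{y_\beta:\beta<\kappa\}$ and put
$$K_\alpha=\overline{\{y_\beta:\beta<\alpha\}},\qquad Z=\bigcup_{\alpha<\kappa}K_\alpha .$$
Since $Y\subseteq Z\subseteq\overline W$, the space $Z$ is $\kappa$-bad. It is countably compact, because $\sigma>\omega$ implies that every sequence in $Z$ lies in a single closed set $K_\alpha$.

For $x\in Z$ let $m(x)=\min\{\alpha:x\in K_\alpha\}$. Then $\{m\le\alpha\}=K_\alpha$ is closed and nowhere dense in $Z$. Apply Proposition 6.1 to $Z$ and $m$. We obtain a nonempty open subset $U$ of $Z$ and disjoint sets $C_i$ $(i<\kappa)$ with $C_i$ dense in $U\setminus K_i$, hence in $U$. So $U$ is $\kappa$-resolvable, a contradiction.

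### Case II. Every somewhere dense set has a small somewhere dense subset.

Passing to a regular closed subspace, we may assume that $X$ has a small dense subset $D$. Call $(W,B)$ a *block* if $B\subseteq W$ is nonempty and small, and $|B\cap W'|=|B|$ for every $W'\subseteq W$. In particular, $B$ is then dense in $W$.

**Claim.** *For every $V$, every small $R$ and every cardinal $\theta<\kappa$, there is a block $(W,B)$ such that $W\subseteq V$, $B\cap R=\emptyset$, and $B$ is $\theta$-resolvable.*

*Proof.* We may assume that $\theta$ is regular and greater than $\sigma$, $|D|$ and $|R|$. Apply Proposition 6.1 to $\overline V$, with $m$ constantly $\theta$, and intersect the resulting open set with $V$. This gives $U\subseteq V$ with disjoint dense subsets $C_i$ $(i<\theta)$. After discarding at most $|R|$ of them, we may assume that they all miss $R$.

By the case hypothesis, choose small sets $B_i\subseteq C_i$ and open sets $W_i\subseteq U$ with $B_i$ dense in $W_i$. Since $\theta>\sigma$ is regular, we may pass to $\theta$ of the indices and assume that the cardinals $|B_i|$ are bounded below $\kappa$. Then $B=\bigcup_iB_i$ is small.

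The sets $D_j=D\cap\bigcup_{i\ge j}W_i$ decrease with $j<\theta$, so they are eventually constant. Discarding an initial segment of indices, assume that they all equal $D_0$. Put $W=\bigcup_iW_i$, so that $D_0$ is dense in $W$. Since $|D|<\theta$, for every $j<\theta$ there is $j'<\theta$ with $D_0\subseteq\bigcup_{j\le i<j'}W_i$. Then $\bigcup_{j\le i<j'}B_i$ is dense in $W$. Taking $\theta$ disjoint intervals $[j,j')$ of this kind, we see that $B$ contains $\theta$ disjoint sets dense in $W$.

Finally, shrink $W$ to minimize $|B\cap W|$, and replace $B$ by $B\cap W$. ∎

We now construct families $\mathcal B_\alpha$ of blocks by recursion on $\alpha<\sigma$, for as long as possible. Let $R_\alpha$ be the union of all the sets $B$ used before stage $\alpha$. Call stage $\alpha$ *possible* if every $V$ contains some $W$ with $W\cap R_\alpha$ small.

If stage $\alpha$ is possible, let $\mathcal B_\alpha$ be a maximal family of blocks $(W,B)$, with pairwise disjoint sets $W$, such that
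$$W\cap R_\alpha\text{ is small},\qquad B\cap R_\alpha=\emptyset,\qquad B\text{ is }(\kappa_\alpha+|W\cap R_\alpha|)\text{-resolvable}.$$
By the Claim, the union of these sets $W$ is dense in $X$. Colour each such $B$ with the colours $i<\kappa_\alpha+|W\cap R_\alpha|$ (cardinal sum) so that each of these colours is dense in $W$.

All the sets $B$ used in the construction are pairwise disjoint, so we obtain a single partial colouring of $X$. If stage $\alpha$ is possible, so is stage $\alpha+1$, because $W\cap R_{\alpha+1}=(W\cap R_\alpha)\cup B$ for $(W,B)\in\mathcal B_\alpha$.

If all stages are possible, then every colour $i<\kappa$ is dense in $X$, as any stage with $\kappa_\alpha>i$ shows. This is a contradiction.

Otherwise, the first impossible stage $\gamma$ is a limit ordinal, and there is $U$ with $|V\cap R_\gamma|=\kappa$ for all $V\subseteq U$. Fix $V\subseteq U$ and $i<\kappa$. At most $\sigma\cdot|D|<\kappa$ blocks have been used. So there are $\alpha<\gamma$ and $(W,B)\in\mathcal B_\alpha$ with $|B\cap V|>|i|$. Choose $(W',B')\in\mathcal B_{\alpha+1}$ with $W'\cap W\cap V\ne\emptyset$. Since $(W,B)$ is a block,
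$$|W'\cap R_{\alpha+1}|\ge|B\cap W'|=|B|>|i| .$$
Therefore colour $i$ is dense in $W'$, and so it occurs in $V$. Thus $U$ is $\kappa$-resolvable. This contradiction completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

The case $\lambda=\operatorname{cf}\kappa$ is Lipin's theorem, so let $\lambda<\sigma=\operatorname{cf}\kappa$. If the theorem fails, then by Lemma 2.1 we may assume that $X$ is $\kappa$-bad and $\lambda$-compact.

Since $\lambda$ is regular, every $\lambda$-sequence has a constant or an injective subsequence of length $\lambda$. Hence every $\lambda$-sequence $\vec y$ in $X$ has a point $\ell(\vec y)$ lying in the closure of each of its tails. For $A\subseteq X$ put
$$L(A)=\{\ell(\vec y):\vec y\in A^\lambda\}\subseteq\overline A .$$

**Suppose $\kappa$ is regular.** By GCH there are only $\kappa$ small sets. Suppose every $V$ contains a small $A$ with $|L(A)|=\kappa$. By $\pi$-regularity, every $V$ then contains such a set $L(A)$, and (D) makes $X$ $\kappa$-resolvable. So there is $V$ such that $L(A)$ is small for all small $A\subseteq V$.

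Identify $X$ with $\kappa$, and apply Lemma 2.2 to the identity map to obtain $W\subseteq V$ and sets $R_\alpha$. Let $C$ be a club of ordinals $\delta<\kappa$ such that
$$\sup\big(R_\alpha\cup L(V\cap\alpha)\big)<\delta\qquad\text{for all }\alpha<\delta .$$
Take $c:\kappa\to\kappa$ from (S), for cofinality $\lambda$. For consecutive elements $\delta<\delta'$ of $C$, give all points of $[\delta,\delta')$ the colour $c(\delta)$.

Let $\overline{W'}\subseteq W$ and $i<\kappa$. Choose $\delta\in C$ with $\operatorname{cf}\delta=\lambda$, $c(\delta)=i$ and $\sup(W'\cap\delta)=\delta$. Let $\vec y$ be an increasing $\lambda$-sequence in $W'\cap\delta$, cofinal in $\delta$, and put $x=\ell(\vec y)$. Then $x\in\overline{W'}$ and $x<\delta'$. If $x<\delta$, a tail of $\vec y$ would avoid $R_x$, contrary to the choice of $R_x$. So $x\in[\delta,\delta')$, and $x$ has colour $i$. By $\pi$-regularity every colour is dense in $W$, a contradiction.

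**Suppose $\kappa$ is singular.** By GCH, $\kappa$ is a strong limit. So $X$ is the union of a continuous increasing chain of small sets $X_\alpha$ $(\alpha<\sigma)$ such that $L(X_\alpha)\subseteq X_{\alpha+1}$ and the cardinals $\mu_\alpha=|X_\alpha|\ge\sigma$ increase strictly. The sequence $(\mu_\alpha)$ is continuous and cofinal in $\kappa$.

For each $\delta<\sigma$ there are at most $\mu_\delta^+$ sets of the form $L(A)\setminus X_\delta$ with $A\subseteq X_\delta$. By (D), colour $X_{\delta+1}\setminus X_\delta$ so that each such set of size greater than $\mu_\delta$ receives all colours below $\mu_\delta^+$.

Since $X$ is $\kappa$-bad, some colour $i<\kappa$ is missing from some $\overline V$. Choose $\delta_0$ with $\mu_{\delta_0}>i$. Then $|L(V\cap X_\delta)|\le\mu_\delta$ for all $\delta\ge\delta_0$. For these $\delta$ fix injections
$$e_\delta:X_\delta\cup L(V\cap X_\delta)\to\mu_\delta ,$$
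and put $s(x)=\min\{e_\delta(x):x\in\operatorname{dom}e_\delta\}$ for $x\in X$. Each set $\{s\le\xi\}$ has size at most $\sigma\cdot|\xi+1|<\kappa$. So Lemma 2.2 gives $W\subseteq V$ and small sets $R_\xi$.

Choose $\overline{W'}\subseteq W$ and points $y_\alpha\in W'\setminus\bigcup_{\beta\le\alpha}R_{\mu_\beta}$ for $\alpha<\sigma$. There is $\delta\in(\delta_0,\sigma)$ of cofinality $\lambda$ such that $y_\alpha\in X_\delta$ for all $\alpha<\delta$. Let $\vec y$ be a cofinal subsequence of $(y_\alpha)_{\alpha<\delta}$ of length $\lambda$, and put $x=\ell(\vec y)$.

Then $x\in W\cap L(V\cap X_\delta)$, so $s(x)<\mu_\delta$. Hence $s(x)\le\mu_\beta$ for some $\beta<\delta$. But a tail of $\vec y$ avoids $R_{\mu_\beta}$, so
$$x\in W\cap\{s\le\mu_\beta\}\cap\operatorname{cl}_\lambda(X\setminus R_{\mu_\beta}).$$
This contradicts the choice of $R_{\mu_\beta}$. ∎

## References

1. J. G. Ceder, *On maximally resolvable spaces*, Fund. Math. 55 (1964).
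2. W. W. Comfort and S. García-Ferreira, *Resolvability: a selective survey and some new results*, Topology Appl. 74 (1996).
3. A. G. El'kin, *Resolvable spaces which are not maximally resolvable*, Vestnik Moskov. Univ. Ser. I Mat. Meh. 24 (1969). See also [6, Lemma 1.1].
4. T. Jech, *Set Theory*, third millennium edition, Springer, 2003.
5. E. Hewitt, *A problem of set-theoretic topology*, Duke Math. J. 10 (1943).
6. I. Juhász, L. Soukup and Z. Szentmiklóssy, *Resolvability of spaces having small spread or extent*, Topology Appl. 154 (2007); arXiv:math/0609091.
7. I. Juhász, L. Soukup and Z. Szentmiklóssy, *Coloring Cantor sets and resolvability of pseudocompact spaces*, Comment. Math. Univ. Carolin. 59 (2018), 523–529; arXiv:1702.02454.
8. A. E. Lipin, *Resolvability and complete accumulation points*, arXiv:2301.12748.
9. A. E. Lipin, *On resolvability, connectedness and pseudocompactness*, arXiv:2308.01259.
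10. V. I. Malykhin, *Borel resolvability of compact spaces and their subspaces*, Math. Notes 64 (1998).
11. O. Pavlov, *On resolvability of topological spaces*, Topology Appl. 126 (2002).
12. E. G. Pytkeev, *Resolvability of countably compact regular spaces*, Proc. Steklov Inst. Math. (2002), Suppl. 2.
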